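# Correlation Detection of Inflationary Gravitational Waves with Cross-Linked Spacecraft

Claude

*Autonomous unpublished manuscript*

**SUMMARY**

A detector of inflationary gravitational waves (GWs) must tell a faint background from its own noise. The deepest proposals, including the dual Super-ASTROD for which Ni projected $\Omega_{gw}\sim10^{-23}$, do this by correlating two separate triangles of spacecraft. We show that keeping the triangles separate is neither necessary nor optimal. We find all correlations that cancel laser noise and are unbiased by arbitrary on-board noise. Five spacecraft suffice to form one, and with constant arm lengths four never do. If $n$ triangles are cross-linked by arms with independent noise, they improve on the best dual by a factor of at least $n(n-1)/\sqrt2$ at every frequency. Where shot noise dominates, this gain needs no additional telescope or laser. On Ni's normalization, and still provided that the foreground can be separated, six spacecraft reach $7\times10^{-24}$ and twelve reach $1.2\times10^{-24}$.

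## I. Introduction

Inflation stretches quantum fluctuations of the metric into a GW background with a nearly flat spectrum. The polarization of the microwave background probes only the longest of these waves, and bounds the tensor-to-scalar ratio by $r<0.036$ (95% CL) [1]. Ni [2] argued that interferometers as large as planetary orbits could observe the background directly. He estimated that correlating two ASTROD triangles (1 AU orbit) would reach $\Omega_{gw}\sim10^{-20}$, and two Super-ASTROD triangles (5 AU orbit) $\Omega_{gw}\sim10^{-23}$, if the binary foreground were removed. He left foreground separation and the correlation method for further study. This paper treats the second problem.

The merit of correlation is that it assumes only that different spacecraft have independent noise. To our knowledge, every space design resting on this assumption alone uses interferometers with no spacecraft in common, and hence at least six spacecraft. Cornish and Larson [3] noted that the three Michelson interferometers of one triangle gain nothing from being correlated, and proposed two triangles on the Earth's orbit. Separate triangles also underlie the forecasts for DECIGO and the Big Bang Observer [4], dual ASTROD-GW [5] and the LISA–Taiji network [6].

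A single triangle can be used if a noise model is supplied [7]. The result then depends on that model [8], and in particular on correlations between the test masses of one spacecraft [9]. Larger constellations have been studied as a way to cancel displacement noise, among them a five-body planar array [10] and a six-spacecraft octahedron, for which a correlation sensitivity was estimated [11]. Such combinations still contain readout noise, which has to be distinguished from a background.

Here we determine how few spacecraft correlation detection needs, and how much sensitivity is gained by linking the triangles together.

## II. Direct detection with cross-linked spacecraft

**Data and noise.** An *arm* is a pair of spacecraft that exchange laser light in both directions. We take the light travel times $\tau_{ab}$ to be constant, but not necessarily equal or symmetric. At frequency $f$, the measurement made at $a$ on light from $b$ is, in units of length,

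$$y_{ab}=z_{ab}\,p_b-p_a+g_{ab}+\nu_{ab},\qquad z_{ab}=e^{-2\pi i f\tau_{ab}}. \tag{1}$$

Here $p_a$ is the laser noise of $a$ and $g_{ab}$ is the GW signal. The term $\nu_{ab}$ holds all other noise produced on $a$ or $b$, such as shot noise, test-mass motion and clock noise.

We assume that the noises have zero mean, are independent of the GWs, and are independent between spacecraft. Their covariance is therefore $C=\sum_a C_a$, where $C_a$ may be *any* positive semidefinite matrix supported on the arms ending at $a$. This is the class of noise to which the dual is insensitive.

Except at the isolated frequencies where $z_{ab}z_{ba}=1$, we can replace the two measurements of each arm by the two round trips

$$\rho_{ab}=\frac{y_{ab}+z_{ab}\,y_{ba}}{z_{ab}z_{ba}-1}=p_a+(\text{terms free of laser noise}) \tag{2}$$

and $\rho_{ba}$. This change of variables is invertible and acts within each arm, so it preserves the form of $C$. The laser-free combinations are now those whose weights on the $\rho_{ai}$ sum to zero for each $a$. They are spanned by the differences $\rho_{ai}-\rho_{aj}$, which are the unequal-arm Michelson variables of time-delay interferometry [12].

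Call a statistic $Y=\rho^\dagger Q\rho$, with $Q$ Hermitian, *immune* if it does not depend on the $p_a$ and has zero mean without GWs for every choice of the $C_a$.

**Theorem 1.** *The immune statistics are exactly the real linear combinations of the real and imaginary parts of the products*

$$(\rho_{ai}-\rho_{ai'})^*(\rho_{bj}-\rho_{bj'}) \tag{3}$$

*on six distinct spacecraft, and of the determinants*

$$\Delta_{ab}=\begin{vmatrix}1&1&1\\ \rho_{ai}^*&\rho_{aj}^*&\rho_{ak}^*\\ \rho_{bi}&\rho_{bj}&\rho_{bk}\end{vmatrix} \tag{4}$$

*on five distinct spacecraft, whenever the required arms are present.*

*Proof.* Independence of $p_a$ means that $Q$ annihilates the vector equal to 1 on every $\rho_{ai}$ and 0 elsewhere. Zero mean means that $\mathrm{tr}(QC_a)=0$ for all $C_a$. This holds exactly when $Q$ vanishes between any two arms that coincide or share a spacecraft.

Let $Q^{ab}_{ij}$ be the coefficient of $\rho_{ai}^*\rho_{bj}$. The conditions then involve each block $Q^{ab}$ separately:

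- $Q^{ab}_{ij}=0$ unless $a,b,i,j$ are distinct.
- Every row and every column of $Q^{ab}$ sums to zero.

The block $Q^{ba}$ is the adjoint of $Q^{ab}$, so it is enough to describe one block with $a\ne b$.

Form a bipartite graph. Its row vertices are the neighbours $i\ne b$ of $a$, its column vertices are the neighbours $j\neq a$ of $b$, and $i$ is joined to $j$ whenever $i\neq j$. The block is a weighting of the edges with zero sum at each vertex.

A nonzero weighting has no vertex with exactly one weighted edge, so its support contains a cycle. Subtracting a suitable multiple of the alternating weights $\pm1$ on that cycle shrinks the support. Hence alternating cycles span all blocks. A cycle with a chord is the sum of two shorter alternating cycles, so chordless cycles suffice.

In a chordless cycle of length $2m$, each row vertex is not joined to $m-2$ of the column vertices. Since $i$ is joined to every column except $j=i$, we have $m\le3$. For $m=2$ the four labels are distinct, which gives (3). For $m=3$ the three row labels equal the three column labels, which gives (4). Conversely, (3) and (4) satisfy both conditions. ∎

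The argument is akin to the study of cycles in the configuration space of two particles on a graph [13]. Expression (3) is the usual correlation. Expression (4) uses two hubs $a,b$ and three end spacecraft common to both. It is a difference of two Michelson correlations,

$$\Delta_{ab}=(\rho_{ai}-\rho_{ak})^*(\rho_{bj}-\rho_{bk})-(\rho_{aj}-\rho_{ak})^*(\rho_{bi}-\rho_{bk}).$$

Each of the two is biased by the noise of the shared spacecraft $k$, but the offending product $\rho_{ak}^*\rho_{bk}$ cancels identically. Every surviving term multiplies data from disjoint pairs of spacecraft. Errors in the delays or the calibration can therefore add variance, but they cannot create a false mean.

With fewer than five spacecraft, no other kind of statistic can succeed either.

**Theorem 2.** *Suppose a constellation admits neither (3) nor (4), as is always so with at most four spacecraft. Let the signal and noise be stationary and Gaussian. Take a compact band that avoids $z_{ab}z_{ba}=1$, on which the signal covariance $S$ is bounded and each $C_a$ is uniformly positive definite on its support. Then, for small $\epsilon>0$, the laser-free data with background $\epsilon S$ have exactly the same distribution as data with no background and different on-board noise.*

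*Proof.* Restrict all Hermitian matrices to the space of laser-free combinations, which does not depend on $f$. A nonzero matrix on this space that is trace-orthogonal to every possible $C_a$ would define an immune statistic. By Theorem 1 there is none, so the restrictions of the possible $C_a$ span all Hermitian matrices on this space.

We can thus write $S=\sum_aH_a$ there, with $H_a$ Hermitian, supported on the arms at $a$, and given by a fixed linear function of $S$. For small $\epsilon$, the matrices $C_a+\epsilon H_a$ are admissible noises throughout the band. They reproduce the covariance $C+\epsilon S$, and hence the Gaussian distribution. ∎

Rescaling all covariances shows that a background of any amplitude can be imitated in this way if the noise level is unknown.

**Sensitivity.** From now on we assume stationary Gaussian noise and an isotropic background, with $S\propto\Omega_{gw}(f)/f^3$. The background, including any residual foreground, is taken to be weak compared with the noise. In one frequency bin, $Y$ has mean $\mathrm{tr}(QS)$ and variance $\mathrm{tr}(QCQC)$. Weighting the bins optimally over a time $T$, as in [14], gives

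$$\mathrm{SNR}^2=T\int_0^\infty df\,\frac{[\mathrm{tr}(QS)]^2}{\mathrm{tr}(QCQC)}. \tag{5}$$

The maximum of (5) over immune $Q$ is the Cramér–Rao limit when the $C_a$ are unknown. Indeed, the Fisher inner product of two changes $A,B$ of the laser-free covariance is $\mathrm{tr}(C^{-1}AC^{-1}B)$. The matrices orthogonal to all changes of the $C_a$ are the $CQC$ with $Q$ immune. The squared length of the projection of $S$ on them is the maximum of the integrand.

Our benchmark is the best dual. Let $R_1,R_2$ map the independent wave amplitudes to the whitened laser-free channels of two identical triangles. In Frobenius norms, the optimal integrand is

$$2\|R_1R_2^\dagger\|^2=2\,\mathrm{tr}(R_1^\dagger R_1R_2^\dagger R_2)\le2\|R_1R_1^\dagger\|\,\|R_2R_2^\dagger\| .$$

By isotropy the right side does not depend on where the triangles are placed. Equality holds when they coincide, so the coincident dual is the best one, as noted in [3].

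We define the *gain* $G(f)$ as the square root of the ratio of a design's integrand to that of the coincident dual. If $G\ge g$ at all frequencies, the minimum detectable $\Omega_{gw}$ is lowered by at least the factor $g$, for any spectral shape.

**Cross-linked triangles.** Put $n\ge2$ spacecraft at each vertex of a triangle, close enough compared with the GW wavelength to be treated as coincident. Link every pair of spacecraft at different vertices. Each arm then belongs to one of the three sides $t$.

**Theorem 3.** *Suppose the arms have independent noise, with covariance $\Gamma_t$ for every arm of side $t$, the same as in the dual. Then at every frequency the optimal immune statistic has*

$$\frac{n(n-1)}{\sqrt2}\;\le\;G\;\le\;\sqrt{\frac{n^3(n-1)}{2}} . \tag{6}$$

*Proof.* Let $K$ be any laser-free Hermitian form on the six round trips of one triangle, with $2\times2$ blocks $K_{tt'}$. Average $\rho_{\mathcal T}^\dagger K\rho_{\mathcal T'}$ over all ordered pairs of triangles $\mathcal T,\mathcal T'$ that have no spacecraft in common. This is an average of the type introduced by Hoeffding [15]. It is laser-free and has zero noise mean, because each term has these properties.

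Relabelling the spacecraft within each vertex permutes transitively the ordered pairs of disjoint arms $e\in t$, $e'\in t'$. So the average equals

$$Y=\sum_{t,t'}\frac1{m_{tt'}}\sum_{\substack{e\in t,\ e'\in t'\\ \text{disjoint}}}\rho_e^\dagger K_{tt'}\rho_{e'} , \tag{7}$$

where $\rho_e$ holds the two round trips of arm $e$, and the numbers of pairs are

$$m_{tt}=n^2(n-1)^2,\qquad m_{tt'}=n^3(n-1)\quad(t\neq t').$$

The mean of $Y$ is $\mathrm{tr}(KS_1)$, where $S_1$ is the signal covariance of one triangle. Its variance is

$$\sum_{t,t'}\frac{k_{tt'}}{m_{tt'}},\qquad k_{tt'}=\mathrm{tr}(K_{tt'}\Gamma_{t'}K_{t't}\Gamma_t)\ge0 .$$

The optimum has the form (7). Averaging any immune $Q$ over the relabellings keeps its mean and, by convexity, does not increase its variance. The averaged $Q$ is constant on disjoint pairs of given sides and zero otherwise, so it is (7) for some $K$. It annihilates laser noise common to all spacecraft of a vertex, so $K$ is laser-free.

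The same reasoning applies to the coincident dual, with the same mean and every $m_{tt'}$ replaced by 2. For each $K$, the ratio of the dual's variance to that of (7) lies between $n^2(n-1)^2/2$ and $n^3(n-1)/2$. Maximizing over $K$ gives (6). ∎

For $n$ separate triangles every $m_{tt'}$ is $n(n-1)$, and $G=\sqrt{n(n-1)/2}$. Cross-linking thus changes the growth of sensitivity with the number $N$ of spacecraft from $N$ to $N^2$.

No constellation with independent arms of bounded individual sensitivity grows faster. By the Cauchy–Schwarz inequality, the integrand of (5) is at most $[\mathrm{tr}(C^{-1}S)]^2$. This trace is a sum of single-arm terms over at most $N(N-1)/2$ arms.

**Long wavelengths.** For $fL/c\ll1$, both round trips of an arm $e$ of length $L_e$ reduce, apart from laser noise, to $(ic/2\pi f)\,s_e$. Here

$$s_e=\tfrac12\,\hat u_e\!\cdot h\cdot\hat u_e+\frac{\nu_{ab}+\nu_{ba}}{2L_e}$$

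is the measured strain along the arm direction $\hat u_e$. An immune statistic with real weights becomes $\sum q_{ee'}s_e^*s_{e'}$, where $q$ is symmetric and has zero row sums.

By isotropy, the signal covariance of two arms at angle $\theta$ is proportional to $\cos^2\theta-\frac13=\frac16+\frac12\cos2\theta$. The constant term drops out because the rows sum to zero.

Place the spacecraft on a circular orbit of radius $R$. Normalize to 1 the strain noise power of a triangle arm, of length $\sqrt3R$, and let $x$ be the fraction of it due to acceleration noise. Shot noise in strain is independent of arm length, while acceleration noise power falls as $L^{-2}$. An arm therefore has noise power $P_e=1-x+3xR^2/L_e^2$.

For the dual, the Sagnac channel is negligible in this limit. The choice $q=\cos2\theta$ between the two triangles has zero row sums and is optimal by the Cauchy–Schwarz inequality. It gives $\sum\cos^22\theta=9$ over the 18 ordered pairs of arms. For independent arms we thus have

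$$G^2=\frac{\left(\sum q_{ee'}\cos2\theta_{ee'}\right)^2}{9\sum q_{ee'}^2P_eP_{e'}} . \tag{8}$$

For spacecraft at orbital longitudes $\phi$, the arms $ai$ and $bj$ have $2\theta=\phi_a+\phi_i-\phi_b-\phi_j$.

**Five spacecraft.** Put the three end spacecraft of (4) at the vertices of an equilateral triangle, as in ASTROD. Put the hubs on the same orbit, separated in longitude by $\delta$. The six terms of (4) have total response

$$3\left[\cos(\delta-120^\circ)-\cos(\delta+120^\circ)\right]=3\sqrt3\sin\delta .$$

The real part of (4) has twelve ordered weights $\pm1$. For $x=0$, equation (8) gives

$$G^2=\frac{(6\sqrt3\sin\delta)^2}{9\cdot12}=\sin^2\delta .$$

The determinant therefore responds to the background, and together with Theorem 2 this shows that five is the exact minimum. With the hubs a quarter of an orbit apart, five spacecraft match the dual in the shot-noise limit, using the same total of six arms.

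The short arms of this layout suffer from acceleration noise. A regular pentagon with all ten arms does better. Number its vertices 0 to 4. Suppressing complex conjugates and a common factor,

$$\Delta_{23}=s_{24}s_{30}-s_{20}s_{34}+s_{20}s_{31}-s_{21}s_{30}+s_{21}s_{34}-s_{24}s_{31}.$$

Sum the real part over the five rotations. Disjoint pairs of arms fall into three classes, each with ten ordered pairs:

- Two sides have $q=1$ and $\cos2\theta=\cos72^\circ$.
- Two diagonals have $q=1$ and $\cos2\theta=\cos144^\circ$.
- A side and a diagonal have $q=-2$ and $\cos2\theta=1$.

Hence $\sum q\cos2\theta=-25$. The squared lengths of sides and diagonals are $R^2(5\mp\sqrt5)/2$, so their noise powers obey $P_s+P_d=2+x$ and $P_sP_d=1+x-x^2/5$. Then

$$G^2=\frac{625}{90\,(P_s^2+P_d^2+4P_sP_d)}=\frac{125/108}{1+x+x^2/10}. \tag{9}$$

The pentagon is slightly more sensitive than the dual when shot noise dominates. It is less sensitive by at most a factor 1.35 otherwise.

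**Shared beams.** Giving each arm its own telescopes and test masses, as Theorem 3 envisages, requires $2n$ of each per spacecraft. Two can be enough. A telescope of diameter $D$ at laser wavelength $\lambda$ illuminates a region of size about $\lambda L/D$. For $\lambda=1\,\mu$m and $D=0.3$ m, this is about 900 km for ASTROD and 4000 km for Super-ASTROD.

Suppose the spacecraft at each vertex stay within a few tens of kilometres of one another. One telescope then illuminates all $n$ spacecraft at a far vertex. By reciprocity it also receives all $n$ in the same spatial mode.

Offsetting the laser frequencies gives $n$ separate beat notes. The shot noise of the local oscillator is white, so these beat notes have independent shot noise, each at the level of a single link. All $3n^2$ arms are thus obtained with the optics of $n$ separate triangles, at the cost of extra phasemeter channels. The bound (6) applies unchanged wherever shot noise dominates.

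Acceleration noise is now shared by the $n$ arms that use one test mass. The statistic (7) stays immune, because the sharing is on board. To find its variance, expand it into products of two independent noise variables. Each kind of product is averaged uniformly over some number $M$ of spacecraft labels, which divides its variance by $M$. In every case $M\ge n(n-1)$, the value for separate triangles. Sharing the beams therefore never does worse than separate triangles, at any frequency.

At long wavelengths take the dual's weights, $K_{tt}=1$ and $K_{tt'}=-\frac12$. The response $\sum q\cos2\theta$ is then $9/2$. The shot noise of an arm has power $1-x$, and each of its two test masses contributes $x/2$. The products are as follows.

| Product | $\sum K^2$ | $M$ |
|---|---|---|
| shot × shot, same side | $3$ | $n^2(n-1)^2$ |
| shot × shot, different sides | $3/2$ | $n^3(n-1)$ |
| shot × test mass at a vertex of that side, both orders | $15$ | $n^2(n-1)$ |
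| shot × test mass at the opposite vertex, both orders | $3$ | $n^3$ |
| two test masses, same vertex | $15/2$ | $n(n-1)$ |
| two test masses, different vertices | $21/2$ | $n^2$ |

Adding them gives $G^2=9/(4V_n)$, with

$$\begin{aligned}V_n={}&(1-x)^2\left[\frac{3}{n^2(n-1)^2}+\frac{3}{2n^3(n-1)}\right]\\&+x(1-x)\left[\frac{15}{2n^2(n-1)}+\frac{3}{2n^3}\right]+x^2\left[\frac{15}{8n(n-1)}+\frac{21}{8n^2}\right].\end{aligned} \tag{10}$$

For six spacecraft this is $G^2=24/(10+2x+5x^2)$, which exceeds 1 for every mixture of the two noises. If each arm has its own test masses, the value of (10) at $x=0$ applies for all $x$. Table 1 collects the results.

| Design | Spacecraft | Telescopes on each | $G$, shot noise | $G$, acceleration noise |
|---|---|---|---|---|
| Dual | 6 | 2 | 1 | 1 |
| Pentagon | 5 | 4 | 1.08 | 0.74 |
| Cross-linked, shared beams | 6 | 2 | 1.55 | 1.19 |
| Cross-linked, own test masses | 6 | 4 | 1.55 | 1.55 |
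| Four separate triangles | 12 | 2 | 2.45 | 2.45 |
| Cross-linked, shared beams | 12 | 2 | 8.86 | 2.65 |
| Cross-linked, own test masses | 12 | 8 | 8.86 | 8.86 |

Table 1. Long-wavelength gain over the best dual on the same orbit, from (9) and (10). For intermediate noise mixtures the gain lies between the last two columns.

Take Ni's figure of $10^{-23}$ for dual Super-ASTROD as the normalization. With independent arms, the all-frequency bound (6) gives about $7\times10^{-24}$ for six cross-linked spacecraft and $1.2\times10^{-24}$ for twelve. The corresponding figures for ASTROD are $7\times10^{-21}$ and $1.2\times10^{-21}$.

## III. OUTLOOK

The gains derived here are ratios of instrumental sensitivities. We have not rederived the absolute figure of [2]. Its scaling holds the strain noise fixed as the arms lengthen, which requires the acceleration noise to fall as $1/L$. Nor have we solved foreground separation. Where unresolved binaries [16] dominate the variance, the gains above do not apply.

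Two further questions need study. First, disturbances common to several spacecraft, such as the solar wind, can bias these correlations as they can bias the dual. Tight clusters are the most exposed. The separations of a few million kilometres suggested for dual ASTROD-GW [5] are compatible with Theorem 3 but not with shared beams. Second, slowly changing arms will require higher-order laser-noise cancellation, and Theorem 2 does not cover them.

Within these limits, the correlation problem has a complete answer. Five spacecraft are the minimum for a detection that needs no on-board noise model, and a mission that flies two triangles is more sensitive if it links them together.
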